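\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\nn}[1]{\lVert #1\rVert_N}

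\title[Local gradient contraction implies polynomial growth]
{Contraction of Any Local Gradient on Bounded-Degree Graphs Implies Polynomial Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C81, 60J27, 53C21, 20F65}
\keywords{Discrete Ricci curvature, polynomial growth, gradient estimate, entropy}

\begin{document}

\begin{abstract}
We prove that a graph of bounded degree has polynomial volume growth as soon as its heat flow does not increase the supremum of some local gradient. The gradient may be any family of finite-range seminorms whose supremum is comparable with the Lipschitz constant. The recent polynomial-growth theorems for Bakry--\'Emery curvature and for Ollivier curvature, apart from their explicit exponents, are two special cases. The proof shows that contraction of a supremum improves itself to a pointwise gradient estimate in every $L^p$, $p>1$. It uses neither a Bochner inequality nor a contracting coupling. We also show that a Cayley graph admits a contracted local gradient if and only if the group is virtually abelian, whatever the generating set.
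\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of von Renesse and Sturm \cite{vRS}, each of the following properties of the heat semigroup of a complete Riemannian manifold is equivalent to nonnegative Ricci curvature:
\begin{enumerate}[label=(\roman*)]
\item the pointwise estimate $|\nabla P_tf|^2\le P_t|\nabla f|^2$;
\item contraction of the transport distance $W_1$;
\item the bound $\|\nabla P_tf\|_\infty\le\|\nabla f\|_\infty$.
\end{enumerate}
By Bishop's inequality, each of them forces polynomial volume growth.

A graph has no preferred way of measuring the length of a gradient, and the equivalence breaks down. Property (i), with the $\ell^2$-length, is the Bakry--\'Emery condition. Property (ii), which is (iii) with the $\ell^\infty$-length, is Ollivier's condition. Other lengths give other curvatures. Polynomial growth has recently been proved under the first two conditions, by arguments specific to each.

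We show that the choice does not matter. Property (iii), for an arbitrary local notion of length, already implies polynomial growth.

Throughout, $G=(V,E)$ is a connected simple graph with at least two vertices. Balls $B(x,r)$ are closed, and
\[
\Lip(f):=\sup_{x\sim y}|f(x)-f(y)|.
\]
We fix a Markov kernel $P$ on $V$ and write $P_t:=e^{t(P-I)}$. Reversibility is not required.

\begin{assumption}\label{ass:elliptic}
There is $\alpha>0$ such that $P(x,y)\ge\alpha$ when $x\sim y$. Moreover, $P(x,y)=0$ when $\dist(x,y)\ge2$.
\end{assumption}

\begin{assumption}\label{ass:measure}
There is a measure $m$ on $V$ with $mP=m$ and $1\le m(x)\le m_*$ for all $x$.
\end{assumption}

Assumption~\ref{ass:elliptic} bounds the degrees by $1/\alpha$. On a graph of maximum degree $d_*$, both assumptions hold for simple random walk. They also hold for $P=I+\Delta/d_*$, where $\Delta$ is the unnormalised Laplacian.

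\begin{definition}
Let $R,L\ge1$. A \emph{local gradient} with parameters $(R,L)$ is a family $N=(N_x)_{x\in V}$ of seminorms on $\R^V$ such that $N_x(f)$ depends only on the restriction of $f$ to $B(x,R)$, and such that $\nn f:=\sup_xN_x(f)$ satisfies
\[
L^{-1}\Lip(f)\le\nn f\le L\Lip(f).
\]
\end{definition}

The seminorms at different vertices need not be related to each other, or to $P$. Our curvature hypothesis is the following.

\begin{assumption}\label{ass:curvature}
There are a local gradient $N$ and a number $K\ge0$ such that
\[
\nn{P_tf}\le e^{Kt}\nn f
\]
for every bounded $f$ and every $t\ge0$.
\end{assumption}

When $K=0$ we say that $N$ is \emph{contracted}.

\subsection{Curvature conditions and local gradients}\label{subsec:examples}

Assumption~\ref{ass:curvature} covers the following situations.
\begin{enumerate}[label=(\alph*)]
\item Let $N_x(f)^2=\Gamma(f)(x)=\frac12\sum_yP(x,y)(f(y)-f(x))^2$. The condition $\mathrm{CD}(-K,\infty)$ gives $\Gamma(P_tf)\le e^{2Kt}P_t\Gamma(f)$ \cite{LinLiu}. Assumption~\ref{ass:curvature} retains only the resulting inequality between suprema.
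\item Let $N_x(f)=\max_{y\sim x}|f(y)-f(x)|$. The assumption then says that the Ollivier curvature of the generator is at least $-K$ \cite{Ollivier,MW}.
\item The maximum in (b) may be taken over a larger ball, as in the large-scale curvature of Kempton, Lippner, and M\"unch \cite{KLM}. One may also use $\ell^p$-lengths, edge lengths, or quadratic forms that vary with $x$ and involve higher differences.
\item It is enough that $\nn{P^kf}\le\nn f$ for one integer $k\ge1$. Indeed, since $\Lip(Pf)\le3\Lip(f)$, the seminorms $\max_{0\le j<k}N_x(P^jf)$ form a local gradient. Its supremum is not increased by $P$, hence not by $P_t$.
\end{enumerate}
Entropic curvature is not defined through the supremum of a local quantity, and we do not consider it.

\subsection{The volume-growth problem and its history}

Ollivier asked for a Bishop--Gromov theorem for his curvature \cite[Problem~L]{OllivierSurvey}. Cushing, Liu, and Peyerimhoff conjectured polynomial growth under $\mathrm{CD}(0,\infty)$ \cite{CLP}. Salez excluded bounded-degree expanders under either hypothesis \cite{Salez}.

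On the Bakry--\'Emery side, M\"unch treated finite dimension \cite{Munch}, and Blachar, Pajot, and Salez treated edge-regular graphs \cite{BPS}. Guo, Huang, and Huang then proved the conjecture, together with volume doubling and a Poincar\'e inequality \cite{GHH}. Their paper is our starting point. Ding, Liu, and Zhou extended it to reversible chains and found the optimal exponent $\lfloor d_*/2\rfloor$ \cite{DLZ1}.

On the Ollivier side, Brena, Hutchcroft, and M\"unch settled the transitive case \cite{BHM}, and Zhou proved a pointwise subexponential bound \cite{Zhou}. Polynomial growth was proved by Bai, Cheng, and Hua \cite{BCH} and by Ding, Liu, and Zhou \cite{DLZ2}. The latter also report a proof for reversible chains announced by Brena, Hutchcroft, and M\"unch. The optimal exponent appears in \cite{Sharp}.

Our first theorem applies to all local gradients at once.

\begin{theorem}\label{thm:growth}
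Under Assumptions~\ref{ass:elliptic}--\ref{ass:curvature}, there is a finite $D=D(\alpha,m_*,R,L)$ such that
\[
\#B(x,r)\le(1+r)^D
\]
for every $x\in V$ and every integer $r\ge1$ with $Kr^2\le1$. In particular, if $G$ has a contracted local gradient, then it has polynomial growth.
\end{theorem}

Thus large expanders have curvature bounded away from zero, and negative, for every local gradient with given parameters. The simplest family of gradients gives the following statement.

\begin{corollary}\label{cor:lp}
Let $G$ have maximum degree $d_*$ and let $1\le p\le\infty$. Suppose that $e^{t\Delta}$ does not increase
\[
\sup_x\bigl\|(f(y)-f(x))_{y\sim x}\bigr\|_{\ell^p}.
\]
Then $\#B(x,r)\le(1+r)^{D(d_*)}$ for all $x$ and all integers $r\ge1$.
\end{corollary}

This is the case $R=1$, $L=d_*$. For $p=2$ it shows that the conjecture of \cite{CLP} holds without the pointwise Bochner inequality. For $p=\infty$ it is the growth theorem for Ollivier curvature.

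\subsection{Pointwise estimates and groups}

It is convenient to observe the heat flow at the rings of a Poisson clock. Set
\begin{equation}\label{eq:S}
S:=\int_0^\infty e^{-t}P_t\,\mathrm dt=\sum_{k\ge0}2^{-k-1}P^k,
\end{equation}
and let $h_n(x)$ be the Shannon entropy of $S^n(x,\cdot)$. Theorem~\ref{thm:growth} rests on the following self-improvement, which needs no invariant measure.

\begin{theorem}\label{thm:pointwise}
Suppose that Assumptions~\ref{ass:elliptic} and~\ref{ass:curvature} hold. Let $n\ge1$ satisfy $Kn\le1$, and let $1<p<\infty$. Then, for every bounded $f$ and all $x\sim y$,
\begin{equation}\label{eq:pointwise}
|S^nf(y)-S^nf(x)|\le\frac{C_p}{\sqrt n}\bigl(S^n|f|^p(x)\bigr)^{1/p}.
\end{equation}
Moreover,
\begin{equation}\label{eq:entropy}
\sup_xh_n(x)\le C\log(2n).
\end{equation}
The constants depend only on $\alpha,R,L$, and $C_p$ also on $p$.
\end{theorem}

For Cayley graphs the hypothesis can be characterised completely.

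\begin{theorem}\label{thm:groups}
Let $P$ be simple random walk on the Cayley graph of a group with respect to any finite symmetric generating set. A contracted local gradient exists if and only if the group is virtually abelian.
\end{theorem}

For Ollivier curvature, \cite{BHM} and the work of Brena and Bru\`e \cite{BB} show that a group is virtually abelian exactly when \emph{some} generating set gives nonnegative curvature. Theorem~\ref{thm:groups} shows that no other choice of local gradient can enlarge this class of groups. Table~\ref{tab} compares our results with the closest earlier ones.

\begin{table}[ht]
\caption{The closest results on volume growth.}\label{tab}
\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Work & Curvature hypothesis & Conclusion\\
\midrule
\cite{GHH,DLZ1} & Pointwise estimate for the $\ell^2$-gradient & Doubling, Poincar\'e inequality, optimal exponent\\
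\cite{BCH,DLZ2,Sharp} & Contraction of the $\ell^\infty$-gradient & Polynomial growth, optimal exponent\\
\cite{BHM,BB} & The same, on Cayley graphs & The group is virtually abelian\\
This paper & Contraction of any local gradient & Polynomial growth, pointwise $L^p$ estimates, classification of groups\\
\bottomrule
\end{tabularx}
\end{table}

\begin{remark}
We do not obtain volume doubling or optimal exponents in this generality. Also, for Ollivier curvature the result of \cite{DLZ2} does not need Assumption~\ref{ass:measure}. Section~\ref{sec:groups} shows that $D$ cannot depend on the degree alone, and that Theorem~\ref{thm:pointwise} fails without locality.
\end{remark}

\subsection{Why the proof uses neither Bochner's inequality nor couplings}

The arguments of \cite{GHH,DLZ1} start from the positivity of $\Gamma_2$ at each vertex. Those of \cite{BCH,DLZ2} use that distance functions to sets belong to the contracted class. Neither is available here. Our hypothesis controls only a supremum, and the unit ball of $\nn\cdot$ need not be closed under minima.

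We use locality in a different way. Where a function is almost flat, all nearby seminorms are far below their supremum, so the function can be modified there at no cost. We can therefore reduce $\nn g$ by lifting $g$ only where it is steep. Alternating this with $S$ gives a weak Harnack inequality.

That inequality has an additive error, so it says nothing about very unlikely events. To handle them, we condition the walk on such an event and find a time scale at which the conditioning costs bounded entropy. The weak Harnack inequality applies at that scale. It shows that positive solutions of the heat equation vary slowly along the walk. A bootstrap then gives the Lipschitz bound of order $n^{-1/2}$ for their logarithms, and Theorem~\ref{thm:pointwise} follows.

Section~\ref{sec:prelim} collects properties of $S$. Section~\ref{sec:flatten} proves the weak Harnack inequality, and Section~\ref{sec:log} the logarithmic gradient estimate. Theorems~\ref{thm:growth} and~\ref{thm:pointwise} are proved in Section~\ref{sec:growth}, and Theorem~\ref{thm:groups} in Section~\ref{sec:groups}.

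\section{Preliminary}\label{sec:prelim}

Assumptions~\ref{ass:elliptic} and~\ref{ass:curvature} are in force until the end of Section~\ref{sec:growth}. The letter $C$ denotes constants that depend only on $\alpha,R,L$ and may change from line to line. Subscripts $\varepsilon,p,q$ indicate a further dependence. Put
\[
a:=\alpha/2,\qquad T:=1/K\in(0,\infty].
\]

By \eqref{eq:S}, $S=\frac12(I+PS)=\frac12(I+SP)$. Hence $S$ is strictly positive and
\begin{equation}\label{eq:compare}
S^n(x,z)\ge a^{\dist(x,y)}S^n(y,z)\quad(n\ge1),
\qquad
S(z,x)\ge a^{\dist(x,y)}S(z,y).
\end{equation}
These comparisons are the reason for working with $S$. A resolvent also appears in \cite{GHH}, for a different purpose. From \eqref{eq:S} we also get
\begin{equation}\label{eq:tails}
\sum_zS(x,z)\dist(x,z)\le1,\qquad\sum_zS(x,z)e^{\dist(x,z)/2}\le3.
\end{equation}
Since $\sum_za^{\dist(x,z)}\le2$, Gibbs' inequality gives
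\begin{equation}\label{eq:crude}
h_n(x)\le\log2+n\log(1/a).
\end{equation}

If $K>1/2$, Theorems~\ref{thm:growth} and~\ref{thm:pointwise} concern at most $r=1$ and $n=1$. They then follow from the degree bound, \eqref{eq:compare}, and \eqref{eq:crude}. So we assume $K\le1/2$. Integrating Assumption~\ref{ass:curvature} gives
\begin{equation}\label{eq:contract}
\nn{Sf}\le(1-K)^{-1}\nn f\le e^{2K}\nn f,
\end{equation}
and therefore
\begin{equation}\label{eq:lip}
\Lip(S^nf)\le e^2L^2\Lip(f)\qquad(0\le n\le T).
\end{equation}

Each $N_x$ vanishes on constants. Replacing $f$ by the constant $f(x)$ outside $B(x,R)$ shows that
\begin{equation}\label{eq:Nosc}
N_x(f)\le L\osc_{B(x,R)}f,
\end{equation}
where $\osc$ denotes the maximum minus the minimum.

Let $(X_i)$ be the Markov chain with kernel $S$, and let $\PP_x$ be its law when $X_0=x$. We write $\KL$ for relative entropy. We shall use the standard inequalities
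\begin{equation}\label{eq:DV}
\nu(Z)\le\KL(\nu\|\mu)+\log\mu(e^Z),
\qquad
\nu(A)\log\frac1{\mu(A)}\le\KL(\nu\|\mu)+\log2.
\end{equation}
The next lemma is the usual martingale proof of a transport-entropy inequality; compare \cite{DGW}.

\begin{lemma}[Variance and transport]\label{lem:transport}
Let $f$ be bounded and let $s\le T$. Then
\begin{equation}\label{eq:var}
\Var_{\PP_x}f(X_s)\le Cs\Lip(f)^2.
\end{equation}
Let $\QQ$ be the law of a chain started at $x$ with successive kernels $Q_0,Q_1,\dots$, and put $D_i:=\E_\QQ\KL\bigl(Q_i(X_i,\cdot)\|S(X_i,\cdot)\bigr)$. Then
\begin{equation}\label{eq:transport}
\E_\QQ f(X_s)-S^sf(x)\le C\Lip(f)\sum_{i<s}\bigl(\sqrt{D_i}+D_i\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lip(\phi)\le1$, fix $y$, and put $Z:=\phi-S\phi(y)$. Under $S(y,\cdot)$ this variable is centred, and $|Z|\le\dist(y,\cdot)+1$. By \eqref{eq:tails}, $\E Z^2\le C$, and $\log\E e^{\theta Z}\le C\theta^2$ for $0\le\theta\le1/4$. Apply \eqref{eq:DV} to $\theta Z$ and optimise over $\theta$. For every probability measure $\nu$ we obtain
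\[
\nu(\phi)-S\phi(y)\le C\bigl(\sqrt k+k\bigr),\qquad k:=\KL(\nu\|S(y,\cdot)).
\]
Now put $\phi_i:=S^{s-i}f$. Then $\Lip(\phi_i)\le C\Lip(f)$ by \eqref{eq:lip}, and
\[
f(X_s)-S^sf(x)=\sum_{i<s}\bigl(\phi_{i+1}(X_{i+1})-S\phi_{i+1}(X_i)\bigr).
\]
Under $\PP_x$ the terms are orthogonal, which gives \eqref{eq:var}. Under $\QQ$, condition each term on $X_i$ and use Jensen's inequality. This gives \eqref{eq:transport}.
\end{proof}

\section{Flattening and a weak Harnack inequality}\label{sec:flatten}

This section contains the only use of locality in the proof of Theorem~\ref{thm:growth}. We first reduce $\nn g$ by a lift that is bounded by the local oscillation
\[
\Omega g(x):=\osc_{B(x,2R)}g.
\]
We then alternate this operation with $S$.

\begin{lemma}[Flattening]\label{lem:flatten}
Let $0\le g\le1$, $\lambda:=\nn g$, and $0<\beta\le1$. There is a function $\tilde g$ with
\[
g\le\tilde g\le\min\{1,\,g+\beta\Omega g\},
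\qquad
\nn{\tilde g}\le\lambda\Bigl(1-\frac{\beta\lambda}{4L}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta:=\lambda/(4L)$ and $\theta:=\beta\delta$. Since $\lambda\le L$, we have $\theta\le\delta\le1/4$. Define
\[
F:=\{z:\Omega g(z)<\delta\},\qquad\tilde g:=g+\theta(1-g)\one_{V\setminus F}.
\]
The pointwise bounds hold because $\theta\le\beta\Omega g$ outside $F$.

Fix $x$. If $B(x,R)$ does not meet $F$, then $\tilde g=(1-\theta)g+\theta$ on this ball. Hence $N_x(\tilde g)\le(1-\theta)\lambda$. Otherwise $B(x,R)\subset B(z,2R)$ for some $z\in F$, and \eqref{eq:Nosc} gives
\[
N_x(\tilde g)\le L(\delta+\theta)\le\lambda/2\le(1-\theta)\lambda.\qedhere
\]
\end{proof}

The next proposition plays the role that coupling by change of measure plays for diffusions \cite{ATW}. The parameter $\beta$ corresponds to the strength of the added drift.

\begin{proposition}[Weak Harnack inequality]\label{prop:harnack}
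Let $0\le f\le1$, $0<\beta\le1$, and $1\le n\le T$. There is a function $g$ such that
\begin{equation}\label{eq:sandwich}
S^nf\le g\le1,\qquad\Lip(g)\le\frac C{\beta n},\qquad
(g+t)^2\le e^{C\beta^2n}S^n\bigl((f+t)^2\bigr)
\end{equation}
for every constant $t\ge0$.
\end{proposition}

\begin{proof}
Put $g_0:=f$ and $g_{k+1}:=S\tilde g_k$, with $\tilde g_k$ given by Lemma~\ref{lem:flatten}. We take $g:=g_n$. The first assertion is immediate.

Let $\lambda_k:=\nn{g_k}$. If some $\lambda_k$ with $k\le n$ vanishes, then so does $\lambda_n$. Otherwise the lemma and \eqref{eq:contract} give
\[
\frac1{\lambda_{k+1}}\ge e^{-2K}\Bigl(\frac1{\lambda_k}+\frac\beta{4L}\Bigr).
\]
Since $Kn\le1$, it follows that $\lambda_n\le4e^2L/(\beta n)$. This proves the second assertion.

For the third, fix $x$ and let $\mu$ and $\sigma^2$ be the mean and variance of $g_k$ under $S(x,\cdot)$. We have
\[
\Omega g_k(z)\le\sum_{y\in B(z,2R)}|g_k(y)-\mu|.
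\]
For such $y$, \eqref{eq:compare} gives $S(x,z)\le a^{-2R}S(x,y)$. Each $y$ belongs to at most $C$ of these balls. Hence $S(\Omega g_k)(x)\le C\sigma$, and so $g_{k+1}(x)\le\mu+C\beta\sigma$. By Cauchy--Schwarz,
\[
(g_{k+1}(x)+t)^2\le(1+C\beta^2)\bigl((\mu+t)^2+\sigma^2\bigr)
=(1+C\beta^2)\,S\bigl((g_k+t)^2\bigr)(x).
\]
Iterating this inequality finishes the proof.
\end{proof}

\begin{corollary}[Smoothing]\label{cor:smooth}
For every bounded real or complex function $f$ and $0\le n\le T$,
\begin{equation}\label{eq:smooth}
\Lip(S^nf)\le\frac C{\sqrt{n+1}}\|f\|_\infty.
\end{equation}
\end{corollary}

\begin{proof}
Let $b_n:=\sup\{\Lip(S^nf):0\le f\le1\}$. This sequence is nonincreasing and at most $1$. Let $1\le n\le T$. Apply Proposition~\ref{prop:harnack} with $t=1$ and $\beta=c/\sqrt n$. The variance of $f$ is at most $1/4$, so
\[
g+1\le e^{Cc^2}\bigl(S^nf+1+\tfrac18\bigr).
\]
For a small constant $c$ we thus have $0\le g-S^nf\le1/4$. Write $S^{2n}f=S^ng-S^n(g-S^nf)$ and use \eqref{eq:lip}. This gives
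\[
b_{2n}\le\frac C{\sqrt n}+\frac{b_n}4.
\]
Hence $2^{j/2}b_{2^j}\le C$ whenever $2^j\le T$. Monotonicity and linearity give \eqref{eq:smooth}.
\end{proof}

\section{Conditioned walks and a logarithmic gradient estimate}\label{sec:log}

We now pass from additive to multiplicative estimates. Throughout this section,
\[
H\ge1,\qquad1\le f\le e^H,\qquad u_k:=S^kf.
\]
Corollary~\ref{cor:smooth} bounds $\Lip(\log u_n)$ by $Ce^H/\sqrt n$. The aim is to replace $e^H$ by $e^{\varepsilon H}$.

\subsection{Slow variation along the walk}

\begin{proposition}[Slow variation]\label{prop:slow}
For $\varepsilon,\eta\in(0,1)$ there is $c=c(\varepsilon,\eta,\alpha,R,L)\in(0,1/16]$ with the following property. If $k\le T$ and $0\le j\le ce^{-\varepsilon H}k$, then
\[
\E_x\Bigl|\frac{u_{k-j}(X_j)}{u_k(x)}-1\Bigr|\le\eta\qquad(x\in V).
\]
\end{proposition}

\begin{proof}
We may assume $j\ge1$. The process $M_i:=u_{k-i}(X_i)/u_k(x)$, $0\le i\le k$, is a positive $\PP_x$-martingale of mean one. Under $\QQ:=M_k\PP_x$, the chain has the Doob-transformed kernels $Q_i(y,z)=S(y,z)u_{k-i-1}(z)/u_{k-i}(y)$. In the notation of Lemma~\ref{lem:transport},
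\[
D_i=\E_\QQ\log\frac{M_{i+1}}{M_i}\ge0,\qquad\sum_{i<k}D_i=\E_\QQ\log M_k\le H.
\]

\emph{Step 1: choice of a time scale.}
Let $I:=\lfloor\log_2k\rfloor$ and $J:=\lceil\varepsilon H\rceil$. Since $k\ge je^{\varepsilon H}/c$, for $c\le\varepsilon/16$ we have
\begin{equation}\label{eq:window}
2^{I-J}\ge\frac k4\,2^{-\varepsilon H}\ge\frac j{4c}\Bigl(\frac e2\Bigr)^{\varepsilon H}\ge\max\Bigl\{\frac j{4c},\,H\Bigr\}.
\end{equation}
For $0\le l<I$ put
\[
E_l:=\sum_{2^l\le i<2^{l+1}}D_i,\qquad W_l:=\sum_{i<2^l}\bigl(\sqrt{D_i}+D_i\bigr).
\]
By Cauchy--Schwarz, $W_l\le2H+\sum_{l'<l}(2^{l'}E_{l'})^{1/2}$. A second application gives
\[
2^{-l}W_l^2\le8H^22^{-l}+5\sum_{l'<l}2^{(l'-l)/2}E_{l'}.
\]
Using \eqref{eq:window} and $\sum_lE_l\le H$, we get
\[
\sum_{l=I-J}^{I-1}\bigl(E_l+2^{-l}W_l^2\bigr)\le30H.
\]
This sum has $J\ge\varepsilon H$ terms. So for one of its indices $l$, with $s:=2^l$ and $B:=30/\varepsilon$,
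\begin{equation}\label{eq:good}
E_l\le B,\qquad W_l\le\sqrt{Bs},\qquad\frac j{4c}\le s\le\frac k2.
\end{equation}

\emph{Step 2: uniform integrability at that scale.}
Let $b,U\ge1$ be constants to be chosen. Put $w:=u_{k-2s}/u_k(x)$ and $A:=\{w>U\}$. Since $S^{2s}w(x)=1$, we have $S^{2s}\one_A(x)\le1/U$.

If $4cb^2\le1$, then $\beta:=b/\sqrt s\le1$ by \eqref{eq:good}. Apply Proposition~\ref{prop:harnack} to $\one_A$, with this $\beta$ and $n=s$. The resulting function satisfies
\[
S^s\one_A\le g,\qquad\Lip(g)\le\frac C{b\sqrt s},\qquad g^2\le e^{Cb^2}S^s\one_A.
\]
By \eqref{eq:transport}, \eqref{eq:good}, and Jensen's inequality,
\[
q:=\E_\QQ\,S^s\one_A(X_s)\le S^sg(x)+\frac{C\sqrt B}b\le\frac{e^{Cb^2}}{\sqrt U}+\frac{C\sqrt B}b.
\]
The number $q$ is the probability of $\{X_{2s}\in A\}$ under $M_s\PP_x$. The probability of the same event under $M_{2s}\PP_x$ is $S^{2s}(w\one_A)(x)$. Moreover, $\KL(M_{2s}\PP_x\|M_s\PP_x)=E_l\le B$. By \eqref{eq:DV},
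\[
S^{2s}(w\one_A)(x)\,\log\frac1q\le B+\log2.
\]
Choose first $b$ and then $U$, depending only on $\varepsilon,\eta,\alpha,R,L$, so large that this forces
\begin{equation}\label{eq:UI}
S^{2s}(w\one_A)(x)\le\eta/4.
\end{equation}

\emph{Step 3: earlier times.}
By \eqref{eq:good}, $j\le4cs\le s$. Write $M_j=Y+Y'$, where
\[
Y:=S^{2s-j}(w\one_{V\setminus A})(X_j),\qquad Y':=S^{2s-j}(w\one_A)(X_j).
\]
By \eqref{eq:var} and \eqref{eq:smooth}, $\Var Y\le CU^2j/s\le CU^2c$. Also $Y'\ge0$, and $\E_xY'\le\eta/4$ by \eqref{eq:UI}. Therefore
\[
\E_x|M_j-1|\le\sqrt{\Var Y}+2\E_xY'\le CU\sqrt c+\eta/2.
\]
The constants $b$ and $U$ do not depend on $c$. Taking $c$ small enough completes the proof.
\end{proof}

\subsection{From slow variation to a Lipschitz bound}

The function $\log u_k$ solves the heat equation up to an error that is quadratic in its gradient. For such equations small oscillation implies regularity, a principle familiar from the theory of harmonic maps. We apply it to a circle-valued function of $\log u_k$, whose size does not depend on $H$.

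\begin{theorem}[Logarithmic gradient estimate]\label{thm:log}
For $0<\varepsilon<1$ and $1\le n\le T$,
\[
\Lip(\log S^nf)\le\frac{C_\varepsilon e^{\varepsilon H}}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Put $\gamma:=\log(1/a)\ge\log2$. For $k\ge1$ let
\[
v_k:=\gamma^{-1}\log u_k,\qquad\lambda_k:=\Lip(v_k),\qquad w_k:=e^{\mathrm iv_k}.
\]
By \eqref{eq:compare}, $\lambda_k\le1$. Consequently $\lambda_k\le2\Lip(w_k)$.

We first claim that
\begin{equation}\label{eq:quadratic}
\|w_{k+1}-Sw_k\|_\infty\le C\lambda_k^2.
\end{equation}
This is trivial if $\gamma\lambda_k>1/4$. Otherwise fix $x$ and consider $Z:=v_k-v_k(x)$ under $S(x,\cdot)$. We have $|Z|\le\lambda_k\dist(x,\cdot)$. Taylor's formula and \eqref{eq:tails} give
\[
v_{k+1}(x)-v_k(x)=\gamma^{-1}\log\E e^{\gamma Z}=\E Z+O(\lambda_k^2).
\]
Thus $w_{k+1}(x)/w_k(x)$ and $Sw_k(x)/w_k(x)=\E e^{\mathrm iZ}$ are both equal to $1+\mathrm i\E Z+O(\lambda_k^2)$. This proves \eqref{eq:quadratic}.

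Let $\eta\in(0,1)$, let $c$ be given by Proposition~\ref{prop:slow}, and put $s:=\lfloor ce^{-\varepsilon H}n/2\rfloor$. Note that $s\le n/32$. For all $M>0$ we have $|e^{\mathrm i(\log M)/\gamma}-1|\le4|M-1|$. The proposition therefore gives
\begin{equation}\label{eq:smallosc}
\|w_k-S^jw_{k-j}\|_\infty\le4\eta\qquad(n/2\le k\le n,\ 0\le j\le s).
\end{equation}
For $n-2s\le k\le n$ and $0\le j\le s$, write
\[
w_k=S^sw_{k-s}+S^j\bigl(w_{k-j}-S^{s-j}w_{k-s}\bigr)+\sum_{l=0}^{j-1}S^l\bigl(w_{k-l}-Sw_{k-l-1}\bigr).
\]
Apply \eqref{eq:smooth} to each term, and use \eqref{eq:smallosc} and \eqref{eq:quadratic}. If $s\ge1$, we obtain
\begin{equation}\label{eq:bootstrap}
\lambda_k\le C_*\Bigl(\frac1{\sqrt s}+\frac\eta{\sqrt{j+1}}+\sqrt j\max_{k-j\le l<k}\lambda_l^2\Bigr).
\end{equation}
The last term is absent when $j=0$. The constant $C_*\ge1$ does not depend on $\eta$ or $\varepsilon$. We now fix $\eta:=(16C_*)^{-2}$.

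If $s<\eta^{-2}$, then $n\le C_\varepsilon e^{\varepsilon H}$, and the theorem follows from $\lambda_n\le1$. Suppose that $s\ge\eta^{-2}$. For $i\ge0$ put
\[
\Lambda_i:=2^{-i-3}\sqrt\eta,\qquad j_i:=4^{i+3}=\eta/\Lambda_i^2,\qquad k_i:=n-2s+\sum_{i'<i}j_{i'}.
\]
Taking $j=0$ in \eqref{eq:bootstrap} gives $\lambda_k\le2C_*\eta=\Lambda_0$ for $k_0\le k\le n$.

Assume that $\lambda_k\le\Lambda_i$ for $k_i\le k\le n$, and that $\Lambda_i\ge4C_*/\sqrt s$. Then $j_i\le s$. Hence $\sum_{i'\le i}j_{i'}\le2s$, that is, $k_{i+1}\le n$. For $k_{i+1}\le k\le n$, inequality \eqref{eq:bootstrap} with $j=j_i$ gives
\[
\lambda_k\le\tfrac14\Lambda_i+2C_*\sqrt\eta\,\Lambda_i\le\Lambda_{i+1}.
\]
The induction continues until $\Lambda_i<4C_*/\sqrt s$. Thus $\lambda_n\le4C_*/\sqrt s$. Since $s\ge ce^{-\varepsilon H}n/4$, the theorem follows.
\end{proof}

\section{Entropy and polynomial growth}\label{sec:growth}

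Theorem~\ref{thm:log} shows that neighbouring rows of $S^n$ have relative entropy of order $1/n$. These relative entropies control the increments of $h_n$. This last relation is classical for groups \cite{KV}. Entropy arguments were brought to nonnegatively curved graphs by Salez \cite{Salez}, and were used for volume growth in \cite{DLZ1}.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Fix $x\sim y$. Put $\mu:=S^n(x,\cdot)$, $\nu:=S^n(y,\cdot)$, and $\rho:=\nu/\mu-1$. For a nonempty set $A\subset V$, apply Theorem~\ref{thm:log} to $f:=1+\one_A/\mu(A)$, with $e^H=e/\mu(A)$. Here $S^nf(x)=2$, and $S^nf(y)\le2/a$ by \eqref{eq:compare}. We obtain
\[
|\nu(A)-\mu(A)|\le\frac{C_\varepsilon}{\sqrt n}\,\mu(A)^{1-\varepsilon}.
\]
Taking $A=\{\rho>t\}$ and $A=\{\rho<-t\}$ gives
\[
\mu(|\rho|>t)\le2\Bigl(\frac{C_\varepsilon}{t\sqrt n}\Bigr)^{1/\varepsilon}\qquad(t>0).
\]
Given $1<q<\infty$, choose $\varepsilon=1/(2q)$ and integrate this tail bound. We find
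\begin{equation}\label{eq:score}
\|\rho\|_{L^q(\mu)}\le C_q/\sqrt n.
\end{equation}
H\"older's inequality now gives \eqref{eq:pointwise}.

For $q=2$, \eqref{eq:score} implies $\|\sqrt\nu-\sqrt\mu\|_{\ell^2}\le C/\sqrt n$. Now let $\dist(x,y)=k\ge1$, and keep the notation $\mu,\nu$. The triangle inequality gives $\|\sqrt\nu-\sqrt\mu\|_{\ell^2}\le Ck/\sqrt n$, and \eqref{eq:compare} gives $\nu/\mu\le a^{-k}$. Since
\[
t\log t-t+1\le C(1+\log_+t)(\sqrt t-1)^2\qquad(t>0),
\]
it follows that $\KL(\nu\|\mu)\le Ck^3/n$. By Gibbs' inequality and \eqref{eq:tails},
\begin{align*}
h_{n+1}(x)&\le-\sum_zS^{n+1}(x,z)\log S^n(x,z)\\
&=\sum_yS(x,y)\Bigl(h_n(y)+\KL\bigl(S^n(y,\cdot)\|S^n(x,\cdot)\bigr)\Bigr)
\le\sup_yh_n(y)+\frac Cn.
\end{align*}
Summing over $n$, and using \eqref{eq:crude} for $h_1$, proves \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $n:=r^2\le T$, and let $h:=C\log(2n)$ be the bound in \eqref{eq:entropy}. The set
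\[
A:=\{z:S^n(x,z)\ge e^{-2h}\}
\]
has at most $e^{2h}$ elements. By Markov's inequality, $S^n\one_A(x)\ge1/2$. By \eqref{eq:smooth}, there is an integer $k_0=k_0(\alpha,R,L)\ge1$ such that $S^n\one_A\ge1/4$ on $B(x,r/k_0)$. Since $mS=m$,
\[
\tfrac14\,\#B(x,r/k_0)\le\sum_ym(y)S^n\one_A(y)=m(A)\le m_*(2r^2)^{2C}.
\]
The function $v(r):=\sup_x\#B(x,r)$ is submultiplicative on the integers. For $r\ge k_0$ we therefore have
\[
v(r)\le v(\lfloor r/k_0\rfloor)^{2k_0}\le\bigl(4m_*(2r^2)^{2C}\bigr)^{2k_0}.
\]
For $r<k_0$, the degree bound controls $v(r)$. Since $1+r\ge2$, all constants can be absorbed in the exponent.
\end{proof}

\begin{remark}
Suppose that $K=0$ and that the walk is diffusive, in the sense that $\E_x\dist(x,X_n)\le C_0\sqrt n$ for all $x$ and $n$. Then $G$ is volume doubling. Indeed, for large $r$ take $f=\one_{B(x,r)}$ and $n=\lfloor(r/2C_0)^2\rfloor$, so that $S^nf(x)\ge1/2$. Apply \eqref{eq:sandwich} with $t=0$ and with $\beta$ a large multiple of $1/r$. Then $g\ge1/4$ on $B(x,2r)$, so $S^nf$ is bounded below there by a constant. Summing against $m$ gives the claim. Together with the displacement bound of \cite{GHH}, this recovers their doubling theorem.
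\end{remark}

\section{Cayley graphs and the role of locality}\label{sec:groups}

We first construct contracted local gradients on all periodic graphs. We then exclude them on the remaining groups of polynomial growth. Finally, we show that locality cannot be dropped.

\subsection{Periodic graphs}

\begin{proposition}[Periodic graphs]\label{prop:periodic}
Let $P$ satisfy Assumption~\ref{ass:elliptic}. Suppose that $\mathbb Z^k$ acts on $G$, preserving $P$, with finitely many orbits. Then there is a contracted local gradient.
\end{proposition}

\begin{proof}
Let $\tau_1,\dots,\tau_k$ generate the action. The function $\dist(x,\tau_ix)$ is constant on orbits, hence bounded. Put $Q:=(I+P)/2$ and
\[
A(f):=\max_i\sup_x|f(\tau_ix)-f(x)|.
\]
Since $Q$ commutes with the action, $A(Qf)\le A(f)$.

Let $\mathcal F$ be a set of orbit representatives, and let $\bar f$ be the invariant function that equals $f$ on $\mathcal F$. The chain induced by $Q$ on the orbits is finite, irreducible, and aperiodic. So there is $n$, independent of $f$, with $\osc Q^n\bar f\le\frac12\Lip(f)$. Within distance $n+1$ of $\mathcal F$, the difference $|f-\bar f|$ is bounded by a constant times $A(f)$. Every edge has a translate that meets $\mathcal F$. Hence, for some $C_0$,
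\[
\Lip(Q^nf)\le\tfrac12\Lip(f)+C_0A(f).
\]
Thus $Q^n$ does not increase $\max\{\Lip(f),2C_0A(f)\}$, which is the supremum of a local gradient. Apply item (d) of Subsection~\ref{subsec:examples} to $Q$, and note that $P_t=e^{2t(Q-I)}$.
\end{proof}

The maximal abelian cover of a finite cubic graph is cubic, and its growth exponent is the first Betti number of the base. So the exponent in Theorem~\ref{thm:growth} must depend on the parameters of $N$.

\subsection{Nilpotent groups}

Proposition~\ref{prop:periodic} gives one direction of Theorem~\ref{thm:groups}. For the other we pass to the scaling limit. The test function used there is modelled on the potential of Brena and Bru\`e \cite{BB}; see also Driver and Melcher \cite{DM}.

Let $\GG=\R^k\times\R^l$ be a simply connected nilpotent Lie group of step two, with product
\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\omega(v,v')\bigr).
\]
Here $\omega\ne0$ is bilinear and antisymmetric, and its values span $\R^l$. Put $\delta_r(v,z):=(rv,r^2z)$. For $\xi\in\R^k$, let $\nabla_\xi:=\partial_\xi+\frac12\omega(v,\xi)\cdot\partial_z$ be the left-invariant horizontal derivative. Then $[\nabla_\xi,\nabla_{\xi'}]=\omega(\xi,\xi')\cdot\partial_z$. Write
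\[
\nabla F:=(\nabla_{e_i}F)_{i\le k},\qquad\mathcal L:=\sum_i\nabla_{e_i}^2,\qquad\mathsf H_t:=e^{t\mathcal L}.
\]

Let $\Pi$ be a group with a finite-index subgroup $\Lambda$ that is a lattice in $\GG$. Let $P$ be an irreducible, symmetric, left-invariant kernel of finite range on $\Pi$. We use the central limit theorem of Ishiwata \cite{Ishiwata}. There is a $\Lambda$-equivariant map $\Phi=(\Phi_1,\Phi_2):\Pi\to\GG$ with $P\Phi_1=\Phi_1$. In suitable linear coordinates on $\R^k$, it satisfies
\begin{equation}\label{eq:CLT}
P_{tr^2}(F\circ\delta_{1/r}\circ\Phi)(x_r)\longrightarrow\mathsf H_tF(g)
\quad\text{if }r\to\infty\text{ and }\delta_{1/r}\Phi(x_r)\to g,
\end{equation}
for every bounded continuous $F$. The theorem is stated there in discrete time, for $F$ vanishing at infinity. The form \eqref{eq:CLT} follows by Poissonisation and because $\mathsf H_t$ conserves mass.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
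Let $N$ be a contracted local gradient on a Cayley graph of $\Pi$. Suppose that $\Pi$ is not virtually abelian.

\emph{Step 1: reductions.}
The contraction extends to all Lipschitz functions $f$. Indeed, put $f_M:=M\tanh(f/M)$. Taylor's formula and \eqref{eq:Nosc} give $\nn{f_M}\le\nn f+O(1/M)$, and $P_tf_M\to P_tf$ pointwise.

Replace $N_x(f)$ by $\sup_{\pi\in\Pi}N_{\pi x}(f(\pi^{-1}\cdot))$. This is again a contracted local gradient, and now $N_{\pi x}(f)=N_x(f(\pi\,\cdot))$. In particular, $N$ descends to every quotient of $\Pi$.

By Theorem~\ref{thm:growth}, $\Pi$ has polynomial growth. By Gromov's theorem \cite{Gromov}, it is therefore virtually nilpotent. So it has a torsion-free nilpotent normal subgroup of finite index, which is not abelian. Divide by the isolator of the third term of the lower central series of this subgroup. We are then in the setting of \eqref{eq:CLT}.

\emph{Step 2: a noncentral direction.}
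Define a norm on $\R^k$ by $|\ell|_*:=\nn{\ell\cdot\Phi_1}$. Its gradients at points of differentiability span $\R^k$, since otherwise it would be constant along some direction. So we may choose $\ell$ with $|\ell|_*=1$ at which the norm has a gradient $\xi$ with $\omega(\xi,\cdot)\ne0$. Then $\xi\cdot\ell=1$, and $\xi\cdot\ell'\le|\ell'|_*$ for all $\ell'$.

Call $f$ \emph{affine with slope $\ell'$} if $f-\ell'\cdot\Phi_1$ is $\Lambda$-invariant. In that case $P_tf$ converges to $\ell'\cdot\Phi_1$ plus a constant. If $\mathcal F$ is a set of representatives of the $\Lambda$-orbits, it follows that
\[
\xi\cdot\ell'\le|\ell'|_*\le\nn f=\max_{x\in\mathcal F}N_x(f).
\]
By the Hahn--Banach theorem, the functional $f\mapsto\xi\cdot\ell'$ extends to a functional $\sigma$ on all functions, with $\sigma(f)\le\max_{x\in\mathcal F}N_x(f)$. It is finitely supported and annihilates invariant functions. So it is a finite sum
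\[
\sigma(f)=\sum_jc_j\bigl(f(\mu_jx_j)-f(x_j)\bigr),\qquad\mu_j=(v_j,z_j)\in\Lambda,\qquad\sum_jc_jv_j=\xi.
\]

\emph{Step 3: the limit inequality.}
Let $F$ be smooth and bounded on $\GG$, with all iterated horizontal derivatives bounded. We claim that
\begin{equation}\label{eq:limit}
\nabla_\xi\mathsf H_tF\le\sup_\GG|\nabla F|_*\qquad(t>0).
\end{equation}
Put $f_r:=rF\circ\delta_{1/r}\circ\Phi$ and $g_r:=P_{tr^2}f_r$. Uniformly in $x$ and $y\in B(x,R)$, Taylor's formula gives
\[
f_r(y)-f_r(x)=\nabla F(\delta_{1/r}\Phi(x))\cdot\bigl(\Phi_1(y)-\Phi_1(x)\bigr)+O(1/r).
\]
Hence $\nn{g_r}\le\nn{f_r}\le\sup|\nabla F|_*+O(1/r)$.

Let $0\le\psi\in C_c^\infty(\GG)$ and $\psi_r:=\psi\circ\delta_{1/r}$. Multiply the inequality $\sigma(g_r(\lambda\,\cdot))\le\nn{g_r}$ by $\psi_r(\lambda)$, sum over $\lambda\in\Lambda$, and change variables. This gives
\[
\sum_jc_j\sum_\lambda r\bigl(\psi_r(\lambda\mu_j^{-1})-\psi_r(\lambda)\bigr)\frac{g_r(\lambda x_j)}r\le\nn{g_r}\sum_\lambda\psi_r(\lambda).
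\]
After normalisation, both sides are Riemann sums over $\delta_{1/r}\Lambda$. By \eqref{eq:CLT}, the limit is
\[
-\int(\nabla_\xi\psi)\,\mathsf H_tF\le\sup|\nabla F|_*\int\psi.
\]
This proves \eqref{eq:limit}.

Now let $\varphi$ have the same regularity as $F$, and suppose that $\nabla_\xi\varphi\le0$. Take $F:=M\tanh(\ell\cdot v/M)+\varepsilon\varphi$. Then $\nabla F=\tau\ell+\varepsilon\nabla\varphi$ with $0\le\tau\le1$. By convexity, and by differentiability of the norm at $\ell$,
\[
|\nabla F|_*\le\max\bigl\{\varepsilon|\nabla\varphi|_*,\,|\ell+\varepsilon\nabla\varphi|_*\bigr\}\le1+o(\varepsilon),
\]
uniformly on $\GG$ and in $M$. On functions of $v$, $\mathsf H_t$ is the Euclidean heat semigroup. Letting $M\to\infty$ in \eqref{eq:limit} therefore gives $1+\varepsilon\nabla_\xi\mathsf H_t\varphi(0)\le1+o(\varepsilon)$. Hence
\begin{equation}\label{eq:monotone}
\nabla_\xi\mathsf H_t\varphi(0)\le0\qquad(t>0).
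\end{equation}

\emph{Step 4: a test function.}
Choose a component $\omega_1$ of $\omega$ such that $\xi':=\sum_i\omega_1(\xi,e_i)e_i\ne0$. Note that $\xi'\cdot\xi=0$. In the global coordinates
\[
s:=\frac{\xi\cdot v}{\xi\cdot\xi},\qquad v^\perp:=v-s\xi,\qquad\zeta:=z-\tfrac12s\,\omega(v,\xi),
\]
we have $\nabla_\xi=\partial_s$. Let $\varphi_0(v^\perp,\zeta)$ be smooth, compactly supported, and equal to $(\xi'\cdot v^\perp)\zeta_1$ near the origin. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Choose $\theta$ with $\theta'\in C_c^\infty(\R\setminus\{0\})$ and $\theta'\ge\|\varphi_0\|_\infty|\chi'|$. Then
\[
\varphi:=\chi(s)\varphi_0-\theta(s)
\]
satisfies $\nabla_\xi\varphi\le0$, with equality near the origin. Consequently,
\[
\nabla_\xi\mathcal L\varphi(0)=[\nabla_\xi,\mathcal L]\varphi(0)=2\sum_i\omega_1(\xi,e_i)\nabla_{e_i}(\xi'\cdot v)=2\,\xi'\cdot\xi'>0.
\]
The right-invariant derivative in the direction $\xi$ commutes with $\mathcal L$ and $\mathsf H_t$, and it agrees with $\nabla_\xi$ at the origin. It follows that $\nabla_\xi\mathsf H_t\varphi(0)=2t\,\xi'\cdot\xi'+o(t)$ as $t\downarrow0$. This contradicts \eqref{eq:monotone}.
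\end{proof}

\subsection{A nonlocal example}

Fix an end of the $3$-regular tree, so that each vertex has one parent and two children. Let $P$ hold with probability $1/2$, move to the parent with probability $1/4$, and move to each child with probability $1/8$. The change of height after $n$ steps has law $p_n(s)=4^{-n}\binom{2n}{n+s}$. Put $q_n(s):=p_n(s)-p_n(s+2)$. By the reflection principle,
\[
P^nf(x)=\sum_{k,j\ge0}q_n(k+j)F(k,j),
\]
where $F(k,j)$ is the mean of $f$ over the $j$th generation below the $k$th ancestor of $x$.

Let $y$ be the parent of $x$, and suppose that $f(x)=0$ and $\Lip(f)\le1$. Then $|F(k,j)|\le k+j$, and so
\[
|P^nf(x)-P^nf(y)|\le\sum_{j\ge0}jq_n(j)+\sum_{s\ge1}s^2|q_n(s)-q_n(s-1)|.
\]
The first sum is at most $2$. The second is bounded uniformly in $n$, by the identity
\[
p_n(s+1)-2p_n(s)+p_n(s-1)=\frac{4(2s^2-n-1)}{(n+1)(2n+1)}\,p_{n+1}(s)
\]
and the bound $\sum_ss^4p_n(s)=O(n^2)$.

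Thus $\sup_n\Lip(P^nf)$ is a seminorm that is comparable with $\Lip(f)$ and is not increased by the heat flow. On the other hand, given its sequence of heights, the walk is uniform on $2^j$ vertices, and $j$ has mean of order $\sqrt n$. Hence $h_n(x)\ge c\sqrt n$ for some $c>0$, and \eqref{eq:entropy} fails. The finite range of the seminorms $N_x$ is therefore essential.

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier, and F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006).

\bibitem{BCH} S. Bai, H. Cheng, and B. Hua, \emph{Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth}, arXiv:2612.08697.

\bibitem{BPS} G. Blachar, H. Pajot, and J. Salez, \emph{Edge-regular graphs with non-negative curvature have polynomial growth}, arXiv:2606.11094.

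\bibitem{BB} C. Brena and E. Bru\`e, \emph{Ollivier--Ricci curvature on groups of polynomial growth}, arXiv:2608.14232.

\bibitem{BHM} C. Brena, T. Hutchcroft, and F. M\"unch, \emph{Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth}, arXiv:2512.03968.

\bibitem{CLP} D. Cushing, S. Liu, and N. Peyerimhoff, \emph{Bakry--\'Emery curvature functions on graphs}, Canad. J. Math. 72 (2020).

\bibitem{DLZ1} Y. Ding, S. Liu, and C. Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010.

\bibitem{DLZ2} Y. Ding, S. Liu, and C. Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature}, arXiv:2612.15157.

\bibitem{DGW} H. Djellout, A. Guillin, and L. Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab. 32 (2004).

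\bibitem{DM} B. Driver and T. Melcher, \emph{Hypoelliptic heat kernel inequalities on the Heisenberg group}, J. Funct. Anal. 221 (2005).

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).

\bibitem{GHH} Q. Guo, X. Huang, and Y. C. Huang, \emph{Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.

\bibitem{Ishiwata} S. Ishiwata, \emph{A central limit theorem on a covering graph with a transformation group of polynomial growth}, J. Math. Soc. Japan 55 (2003).

\bibitem{KV} V. Kaimanovich and A. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem{KLM} M. Kempton, G. Lippner, and F. M\"unch, \emph{Large scale Ricci curvature on graphs}, arXiv:1906.06222.

\bibitem{LinLiu} Y. Lin and S. Liu, \emph{Equivalent properties of CD inequalities on graphs}, Acta Math. Sinica (Chin. Ser.) 61 (2018).

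\bibitem{Munch} F. M\"unch, \emph{Li--Yau inequality under $CD(0,n)$ on graphs}, preprint, 2019.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019).

\bibitem{Ollivier} Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009).

\bibitem{OllivierSurvey} Y. Ollivier, \emph{A survey of Ricci curvature for metric spaces and Markov chains}, Adv. Stud. Pure Math. 57 (2010).

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{Salez} J. Salez, \emph{Sparse expanders have negative curvature}, Geom. Funct. Anal. 32 (2022).

\bibitem{Sharp} \emph{Sharp growth exponents for graphs with nonnegative Lin--Lu--Yau curvature}, arXiv:2612.33406.

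\bibitem{Zhou} C. Zhou, \emph{Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature}, arXiv:2607.27162.

\end{thebibliography}

\end{document}
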